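\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}
\theoremstyle{plain} \newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Li}{Li}

\title[Three Growth Constants]{The Growth Constants of Threshold Tolerance Graphs, Interval Bigraphs and Bigraphs of Ferrers Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the numbers of unlabelled threshold tolerance graphs, bipartite graphs of Ferrers dimension at most two, and interval bigraphs on $n$ vertices have the form $n!\,(c+o(1))^{n}$, with $c=8/\pi^{2}$, $4/\pi^{2}$ and $3/\pi^{2}$ respectively. The labelled counts have one more factor of $n!$. The corresponding constant $6/\pi^{2}$ was known for interval orders, from work of Zagier, and for labelled interval graphs, from work of Bukh and Jeffs. We encode each graph by words in partially commuting letters, count these words with a sign-reversing involution, and optimize the resulting bound by a measure-preserving rearrangement of the square. We also find the constants for bigraphs with any given proportion of vertices on each side, and the limit shape of a random member of each class. The integrals that give the constants are evaluated in an appendix.
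\end{abstract}
\maketitle

\section{Introduction}
A family of $n$ intervals can have its endpoints ordered in $(2n)!/2^{n}$ ways, but many of these orderings define the same interval order. Zagier \cite{Zagier}, counting objects that Bousquet-M\'elou, Claesson, Dukes and Kitaev \cite{BCDK} later put in bijection with unlabelled interval orders, showed that their number is asymptotic to a constant times $\sqrt{n}\,n!\,(6/\pi^{2})^{n}$. For interval graphs, the leading term of the logarithm of the count was studied by Gavoille and Paul \cite{GP}, Yang and Pippenger \cite{YP}, and Acan, Chakraborty, Jo and Satti \cite{ACJS}. Bukh and Jeffs \cite{BJ} then found the exponential factor: there are $n!^{2}(6/\pi^{2})^{n}n^{O(1)}$ labelled interval graphs.

Three other classical families also describe each vertex by two real numbers and each edge by two comparisons. Call a bipartite graph a \textit{bigraph} when its two sides have been coloured red and blue.
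\begin{itemize}
\item A graph is a \textit{threshold tolerance graph} (Monma, Reed and Trotter \cite{MRT}) if its vertices have real weights $w_{v}$ and tolerances $t_{v}$ such that distinct $u,v$ are adjacent exactly when $w_{u}+w_{v}\geq\min(t_{u},t_{v})$. The complement of an interval graph is such a graph.
\item A bigraph is an \textit{interval bigraph} (Harary, Kabell and McMorris \cite{HKM}) if its vertices can be given intervals so that a red and a blue vertex are adjacent exactly when their intervals meet.
\item A bigraph has \textit{Ferrers dimension at most two} (see Cogis \cite{Cogis}) if its vertices have real coordinates $x_{v},y_{v}$ such that a red $p$ and a blue $q$ are adjacent exactly when $x_{p}>x_{q}$ and $y_{p}>y_{q}$. These are also the two-directional orthogonal ray graphs, and the bipartite graphs whose complements are circular-arc graphs \cite{STU}.
\end{itemize}
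Hell, Huang, McConnell and Rafiey \cite{HHMR} give a common structure theory for these families. Less is known about their sizes. The method of Sauermann \cite{Sauermann} counts geometrically defined classes only up to a factor $n^{o(n)}$. For threshold tolerance graphs, the theorem of Bukh and Jeffs and the trivial count of representations leave the base of the exponential factor anywhere between $6/\pi^{2}$ and $4$. To our knowledge this base had not been determined, or shown to exist, for any of the three families.

\begin{thm}\label{main}
Let $c=8/\pi^{2}$ for threshold tolerance graphs, $c=4/\pi^{2}$ for bigraphs of Ferrers dimension at most two, and $c=3/\pi^{2}$ for interval bigraphs. Each family has $n!\,(c+o(1))^{n}$ unlabelled and $n!^{2}(c+o(1))^{n}$ labelled members on $n$ vertices. For bigraphs this holds whether or not the colouring is counted as part of the object.
\end{thm}

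We deduce the bipartite cases from a refined formula. For either family of bigraphs, let $f(k,l)$ be the number of unlabelled members with $k$ red and $l$ blue vertices, and let $F(k,l)$ be the number of members on given red and blue vertex sets of these sizes. Fix $0<\alpha<1$ and put $k=\lfloor\alpha N\rfloor$, $l=N-k$. Then
\begin{equation}\label{refined}
\lim_{N\to\infty}\left(\frac{f(k,l)}{N!}\right)^{1/N}=\lim_{N\to\infty}\left(\frac{F(k,l)}{k!\,l!\,N!}\right)^{1/N}=\min_{z>0}\frac{1}{z^{\alpha}I(z)},
\end{equation}
where, for Ferrers dimension at most two,
\begin{equation}\label{Ione}
I(z)=\frac{\pi^{2}+\log^{2}z}{2(1+z)},
\end{equation}
and, for interval bigraphs,
\begin{equation}\label{Itwo}
I(z)=\frac{1}{z}\left(\frac{\pi^{2}}{6}-\Li_{2}(1-z)\right)+\frac{\pi^{2}}{6}-\Li_{2}\left(1-\frac1z\right).
\end{equation}
For example, $F(n,n)$ counts the labelled digraphs of Ferrers dimension at most two in the first case, and the labelled interval digraphs of Sen, Das, Roy and West \cite{SDRW} in the second. There are $n!^{4}(64/\pi^{4}+o(1))^{n}$ of the former and $n!^{4}(36/\pi^{4}+o(1))^{n}$ of the latter.

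We begin by representing all three families by sets of red and blue points in the plane. Whether exchanging two neighbouring coordinates changes the graph depends on the other coordinates of the two points, and this leads to words in partially commuting letters. We compute the generating function of these words, and extract from it an upper bound and an exact positive formula. These give the two halves of (\ref{refined}). We then run the same argument for point sets with a mirror symmetry, which counts threshold tolerance graphs, and finally we sharpen it to find the limit shapes.

Note: The involution in Claim \ref{gf} proves the inversion formula of Cartier and Foata \cite{CF}; see also Viennot \cite{Viennot}. Claim \ref{paths} is a version, in terms of the weighted paths of Fran\c{c}on and Viennot \cite{FV}, of the link between Ferrers graphs and permutations studied by Ehrenborg and van Willigenburg \cite{EW}. The rearrangement in Claim \ref{upper} is a discrete form of that of Knothe \cite{Knothe} and Rosenblatt \cite{Rosenblatt}. We prove the forms that we need.

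\section{From graphs to pictures and traces}
A \textit{picture} is a finite set of red and blue points in the plane, no two on a common horizontal or vertical line. Write $p>q$ if $p$ lies above and to the right of $q$. The bigraph of a picture joins a red $p$ to a blue $q$ when $p>q$. A picture is \textit{separated} if there are no red $p$ and blue $q$ with $p<q$. It is \textit{symmetric} if the reflection $\sigma(x,y)=(1-y,1-x)$ exchanges its red and blue points. The \textit{folded graph} of a symmetric picture has the red points as vertices, with distinct $p,p'$ adjacent when $p>\sigma(p')$, or equivalently $p'>\sigma(p)$.

The following descriptions are essentially those of \cite{SDRW} and \cite{MRT}.

\begin{claim}\label{pictures}
The bigraphs of pictures are the bigraphs of Ferrers dimension at most two. The bigraphs of separated pictures are the interval bigraphs. The folded graphs of symmetric pictures are the complements of the threshold tolerance graphs.
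\end{claim}
\begin{proof}
In each of the three definitions, ties can be removed by a small perturbation that preserves the graph. The first statement is then immediate.

Given an interval bigraph, send a red interval $[a,b]$ to $(b,-a)$ and a blue interval $[a,b]$ to $(a,-b)$. This gives a picture of the same bigraph, and the line $x+y=0$ shows that it is separated. Conversely, given a separated picture with both colours present, put
\[
\phi(x,y)=\kappa(x+y)+\max_{p\ \mathrm{red}}\min(x-x_{p},\,y-y_{p}).
\]
The maximum is non-negative at red points and negative at blue points. So for small $\kappa>0$, some number $c$ lies strictly between the values of $\phi$ at the blue points and its values at the red points. The equation $\phi(g(y),y)=c$ defines a strictly decreasing function $g$. Give a red point $(x,y)$ the interval $[g(y),x]$ and a blue point $(x,y)$ the interval $[x,g(y)]$. The intervals of a red $p$ and a blue $q$ meet exactly when $p>q$.

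Finally, put $a_{v}=w_{v}$ and $b_{v}=t_{v}-w_{v}$. Then $u,v$ are non-adjacent in the threshold tolerance graph exactly when $a_{u}<b_{v}$ and $a_{v}<b_{u}$. This is adjacency in the folded graph of the picture with red points $(b_{v},1-a_{v})$, and every symmetric picture has this form.
\end{proof}

Now take an alphabet $1,2,\ldots,L$ in which each letter is red or blue. Two letters \textit{conflict} if they are equal, or if the smaller is blue and the larger is red. A \textit{trace} is a class of words under exchanges of neighbouring letters that do not conflict. Two rearrangements of a word lie in the same trace if and only if all occurrences of conflicting letters come in the same relative order in both. Indeed, exchanges preserve these orders, and sorting one word into the other exchanges only pairs on which the words disagree.

Let $T(c_{1},\ldots,c_{L})$ be the number of traces in which the letter $s$ occurs $c_{s}$ times. Given weights $t_{1},\ldots,t_{L}$, put $\theta_{0}=0$ and
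\begin{equation}\label{theta}
\theta_{s}=\begin{cases}\theta_{s-1}/(1-t_{s}) & s\text{ red},\\ \theta_{s-1}+t_{s}(1-\theta_{s-1}) & s\text{ blue}.\end{cases}
\end{equation}

\begin{claim}\label{gf}
As formal power series,
\[
\sum_{c}T(c)\,t_{1}^{c_{1}}\cdots t_{L}^{c_{L}}=\frac1Q,\qquad\text{where}\quad Q=(1-\theta_{L})\prod_{s\ \mathrm{red}}(1-t_{s}).
\]
\end{claim}
\begin{proof}
Call a set of letters \textit{free} if no two distinct members conflict. Let $Q_{s}$ be the sum of $\prod_{a\in S}(-t_{a})$ over the free sets $S\subseteq\{1,\ldots,s\}$. Consider pairs $(S,\omega)$ of a free set and a trace, with sign $(-1)^{|S|}$. If the product trace $S\omega$ is not empty, let $a$ be the least letter with which one of its words begins. If $a\in S$, move $a$ from $S$ to the front of $\omega$. Otherwise $a$ begins a word of $\omega$ and conflicts with nothing in $S$, and we move it into $S$. This preserves $S\omega$, so it is a sign-reversing involution, and only the empty pair survives. The generating function of traces is therefore $1/Q_{L}$.

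Let $P_{s}$ be the product of $1-t_{a}$ over the red $a\leq s$. A blue letter $s$ conflicts with no smaller letter, so in that case $Q_{s}=(1-t_{s})Q_{s-1}$. A red letter $s$ can join a set of smaller letters only if they are all red, so in that case $Q_{s}=Q_{s-1}-t_{s}P_{s-1}$. By induction, $Q_{s}=(1-\theta_{s})P_{s}$.
\end{proof}

\begin{claim}\label{tracebound}
Let $0<\varepsilon=a_{0}\leq a_{1}\leq\cdots\leq a_{L}=1-\varepsilon$. Put $t_{s}=(a_{s}-a_{s-1})/a_{s}$ for red $s$, and $t_{s}=(a_{s}-a_{s-1})/(1-a_{s-1})$ for blue $s$. Then $T(c)\prod_{s}t_{s}^{c_{s}}\leq\varepsilon^{-2}$ for every $c$.
\end{claim}
\begin{proof}
The numbers $a_{s}$ satisfy the recurrence (\ref{theta}), which is monotone in $\theta_{s-1}$ and in $t_{s}$. Hence the weights $ut_{s}$, for $0\leq u\leq1$, give $\theta_{s}\leq a_{s}$ for all $s$, and
\[
Q(ut)\geq\varepsilon\prod_{s\ \mathrm{red}}\frac{a_{s-1}}{a_{s}}\geq\varepsilon^{2}.
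\]
The rational function $1/Q(ut)$ of $u$ has non-negative Taylor coefficients and no pole in $[0,1]$. By Pringsheim's theorem its series converges at $u=1$, with sum at most $\varepsilon^{-2}$.
\end{proof}

\begin{claim}\label{paths}
We have
\[
T(1,\ldots,1)=\sum\prod_{s=1}^{L}\bigl(1+\min(h_{s-1},h_{s})\bigr).
\]
The sum is over the paths of non-negative integers $0=h_{0},h_{1},\ldots,h_{L}=0$ with $h_{s}-h_{s-1}\in\{0,1\}$ for blue $s$ and $h_{s}-h_{s-1}\in\{0,-1\}$ for red $s$.
\end{claim}
\begin{proof}
Extract the coefficients of $t_{L},t_{L-1},\ldots,t_{1}$ from $1/Q$, in that order. By (\ref{theta}), this amounts to starting with $g(\theta)=1/(1-\theta)$, applying $g\mapsto(\theta g)'$ at a red letter and $g\mapsto(1-\theta)g'$ at a blue letter, and finally setting $\theta=0$. For $e_{h}=\theta^{h}/(1-\theta)^{h+1}$ we have
\[
(\theta e_{h})'=(h+1)(e_{h}+e_{h+1}),\qquad(1-\theta)e_{h}'=he_{h-1}+(h+1)e_{h}.
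\]
We start from $e_{0}$, and $e_{h}(0)$ is $1$ for $h=0$ and $0$ otherwise. The formula follows.
\end{proof}

For example, take two blue letters followed by two red letters. The paths with $h_{2}=0,1,2$ contribute $1,9,4$, and their total $14$ is the number of acyclic orientations of a $4$-cycle.

\section{The main proof}
We prove (\ref{refined}) for both families at once, calling them the \textit{general} case and the \textit{separated} case. Fix $z>0$, and on the unit square define
\[
w(x,y)=\begin{cases}zxy+(1-x)(1-y)&\text{in the general case},\\ \max\bigl(zxy,\,(1-x)(1-y)\bigr)&\text{in the separated case}.\end{cases}
\]
Put $\rho=1/w$ and $I=I(z)=\iint\rho$. The Appendix shows that this agrees with (\ref{Ione}) and (\ref{Itwo}). Throughout, $H(p)=-p\log p-(1-p)\log(1-p)$.

\subsection{The upper bound}
We use parameters $0<\varepsilon<1/2$, $\delta>0$ and $m\geq1/\delta$, chosen in that order and held fixed as $N\to\infty$. In this subsection, constants in $O(\cdot)$ depend only on $z$ and $\varepsilon$.

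Take a picture with $N$ points, $k$ of them red. Cut it into $m$ columns, numbered from the left, and $m$ rows, numbered from the bottom, each containing $\lfloor N/m\rfloor$ or $\lceil N/m\rceil$ points. Let $R_{ij}$ and $B_{ij}$ be the numbers of red and blue points in the cell in column $i$ and row $j$. These numbers form the \textit{table} $\tau$ of the picture. There are at most $(N+1)^{2m^{2}}=e^{o(N)}$ tables. Put $n_{ij}=R_{ij}+B_{ij}$ and $p_{ij}=R_{ij}/n_{ij}$; sums over cells will omit the empty ones.

Read the points of column $i$ from left to right, recording the colour and the row of each. This gives a word, and so a trace, in the alphabet
\[
\mathrm{blue}_{1}<\mathrm{red}_{1}<\mathrm{blue}_{2}<\mathrm{red}_{2}<\cdots<\mathrm{blue}_{m}<\mathrm{red}_{m}.
\]
Let $T_{i}=T(B_{i1},R_{i1},\ldots,B_{im},R_{im})$ be the number of possible traces. Define the trace of row $j$, and the number $T_{j}'$, in the same way with the coordinates exchanged.

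\begin{claim}\label{encode}
The number of unlabelled bigraphs that have a picture with table $\tau$ is at most
\[
U(\tau)=\prod_{i,j}R_{ij}!\,B_{ij}!\,\prod_{i}T_{i}\,\prod_{j}T_{j}'.
\]
\end{claim}
\begin{proof}
Record the traces of all columns and rows. For each cell and colour, record also the permutation that relates the horizontal and vertical orders of the points of that colour in that cell. These data identify each point with one occurrence of a letter in a column trace and one in a row trace.

Take a red point in cell $(i,j)$ and a blue point in cell $(i',j')$. If $i<i'$ or $j<j'$, they are not adjacent. Otherwise their horizontal order is known: either $i>i'$, or $i=i'$ and their letters conflict in that column. Their vertical order is known for the same reason. So the data determine the bigraph.
\end{proof}

A \textit{frame} for $\tau$ consists of numbers $\varepsilon=\xi_{0j}\leq\cdots\leq\xi_{mj}=1-\varepsilon$ for each row $j$, and $\varepsilon=\eta_{i0}\leq\cdots\leq\eta_{im}=1-\varepsilon$ for each column $i$, such that the rectangle
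\[
K_{ij}=[\xi_{i-1,j},\xi_{ij}]\times[\eta_{i,j-1},\eta_{ij}]
\]
has positive area $|K_{ij}|$ whenever $n_{ij}>0$. Let $c_{ij}=(\xi_{ij},\eta_{ij})$ be its upper right corner, and put
\[
\Phi(p;x,y)=H(p)+p\log(zxy)+(1-p)\log\bigl((1-x)(1-y)\bigr).
\]

\begin{claim}\label{frame}
Uniformly over tables and frames,
\begin{equation}\label{framebound}
\frac1N\log\frac{z^{k}U(\tau)}{N!}\leq\sum_{i,j}\frac{n_{ij}}{N}\left(\log\frac{n_{ij}}{N|K_{ij}|}+\Phi(p_{ij};c_{ij})+O(\diam K_{ij})\right)+o(1).
\end{equation}
\end{claim}
\begin{proof}
Apply Claim \ref{tracebound} to column $i$, dividing $[\eta_{i,j-1},\eta_{ij}]$ between $\mathrm{blue}_{j}$ and $\mathrm{red}_{j}$ in the ratio $B_{ij}:R_{ij}$, or arbitrarily if the cell is empty. Do the same for the rows. Then $U(\tau)$ is at most $\varepsilon^{-4m}$ times the product over the cells of
\[
R_{ij}!\,B_{ij}!\;e^{2n_{ij}H(p_{ij})}\,|K_{ij}|^{-n_{ij}}\,(\xi_{ij}\eta_{ij})^{R_{ij}}\bigl((1-\xi_{i-1,j})(1-\eta_{i,j-1})\bigr)^{B_{ij}}.
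\]
By Stirling's formula, $R_{ij}!\,B_{ij}!=(n_{ij}/e)^{n_{ij}}e^{-n_{ij}H(p_{ij})}N^{O(1)}$. Replacing the lower left corner of $K_{ij}$ by $c_{ij}$ changes the logarithm by $O(n_{ij}\diam K_{ij})$.
\end{proof}

The next step is to choose a frame for which the right-hand side of (\ref{framebound}) has a bound independent of the table.

\begin{claim}\label{upper}
We have $z^{k}f(k,N-k)\leq N!\,I^{-N}e^{o(N)}$, uniformly in $k$.
\end{claim}
\begin{proof}
Call a cell \textit{heavy} if $n_{ij}>\delta N/m$. Call a table \textit{spread} if its heavy cells contain at most $\delta N$ points in all.

Suppose first that $\tau$ is not spread. Bound each $T_{i}$ and $T_{j}'$ by the number of words, and use $R_{ij}!\,B_{ij}!\geq2^{-n_{ij}}n_{ij}!$. This gives
\[
\frac1N\log\frac{U(\tau)}{N!}\leq\log2-\sum_{i,j}\frac{n_{ij}}{N}\log\frac{m^{2}n_{ij}}{N}+o(1)\leq\log2+1-\delta\log(\delta m)+o(1),
\]
since every term of the sum is at least $-1/m^{2}$. We choose $m$ so large that
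\begin{equation}\label{notspread}
z^{k}U(\tau)\leq N!\,I^{-N}e^{-N+o(N)}
\end{equation}
for all such tables.

Now suppose that $\tau$ is spread. Let $I_{\varepsilon}$ be the integral of $\rho$ over $[\varepsilon,1-\varepsilon]^{2}$, and let $\mu$ be the probability measure on this square with density $\rho/I_{\varepsilon}$. Cut the square into $m$ vertical strips of measure $1/m$, at $\xi_{0}<\cdots<\xi_{m}$, and put $\xi_{ij}=\xi_{i}$ for all $j$. Then cut the $i$-th strip horizontally into rectangles $K_{i1},\ldots,K_{im}$ with measures proportional to $n_{i1},\ldots,n_{im}$. This is a frame, and
\[
(1+o(1))\frac{n_{ij}}{N}=\mu(K_{ij})=\frac{|K_{ij}|}{I_{\varepsilon}\,w(c_{ij})}\,e^{O(\diam K_{ij})}.
\]
The density of $\mu$ lies between two positive constants. So the strips have width of order $1/m$, and $\diam K_{ij}=O(\delta)$ unless the cell is heavy. Hence $\sum(n_{ij}/N)\diam K_{ij}=O(\delta)$. Writing $\Gamma_{ij}=\log w(c_{ij})-\Phi(p_{ij};c_{ij})$, we get from (\ref{framebound})
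\begin{equation}\label{spread}
\frac1N\log\frac{z^{k}U(\tau)}{N!}\leq-\log I_{\varepsilon}-\sum_{i,j}\frac{n_{ij}}{N}\Gamma_{ij}+O(\delta)+o(1).
\end{equation}

By concavity of the logarithm, $\Phi(p;x,y)\leq\log(zxy+(1-x)(1-y))$. In the general case this says that $\Gamma_{ij}\geq0$. In the separated case it gives $\Gamma_{ij}\geq-\log2$, and clearly $\Gamma_{ij}\geq0$ when $p_{ij}$ is $0$ or $1$. A separated picture has at most one cell containing both colours for each value of $j-i$. There are thus fewer than $2m$ such cells, and they contain at most $3\delta N$ points.

In both cases, therefore, the right-hand side of (\ref{spread}) is at most $-\log I_{\varepsilon}+O(\delta)+o(1)$. Sum over the tables using Claim \ref{encode}, and let $N\to\infty$, then $\delta\to0$, and then $\varepsilon\to0$.
\end{proof}

\subsection{The lower bound}
In the general case, put
\begin{equation}\label{densities}
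\rho_{R}=zxy\,\rho^{2},\qquad\rho_{B}=(1-x)(1-y)\,\rho^{2}.
\end{equation}
In the separated case, use the first formula where $zxy>(1-x)(1-y)$ and the second where $zxy<(1-x)(1-y)$, and let each function be zero elsewhere. We call the decreasing curve $zxy=(1-x)(1-y)$ the \textit{border}. Let $h=y(1-y)\rho$, a continuous function on the open square. Off the border, in both cases,
\begin{equation}\label{hprime}
\rho_{R}+\rho_{B}=\rho,\qquad-z\frac{\partial\rho}{\partial z}=\rho_{R},\qquad\frac{\partial h}{\partial y}=(1-y)\rho_{B}-y\rho_{R}.
\end{equation}

The function $w$ is at least a constant times the distance to the nearer of $(0,1)$ and $(1,0)$. This gives
\begin{equation}\label{marginal}
\int_{0}^{1}\rho(x,y)\,dx=O\left(\log\frac{1}{y(1-y)}\right),
\end{equation}
and it shows that all the integrals below converge absolutely. Put
\[
\alpha(z)=\frac1I\iint\rho_{R}=-\frac{zI'(z)}{I(z)},
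\]
where differentiation under the integral is justified by $0\leq\rho_{R}\leq\rho$.

\begin{claim}\label{parts}
We have
\[
\iint\rho\,\bigl(\log h+H(y)\bigr)=-I+\iint\bigl(\rho\log\rho+\rho_{R}\log y+\rho_{B}\log(1-y)\bigr).
\]
\end{claim}
\begin{proof}
Note that $\log h+H(y)=\log\rho+(1-y)\log y+y\log(1-y)$. By (\ref{hprime}), the left integrand minus the right integrand is therefore $\frac{\partial h}{\partial y}\log\frac{y}{1-y}$. For fixed $0<x<1$, the function $h$ vanishes linearly at $y=0$ and $y=1$. Integration by parts in $y$ turns the difference into $-h/(y(1-y))=-\rho$.
\end{proof}

\begin{claim}\label{lower}
If $k=\lfloor\alpha(z)N\rfloor$ and $l=N-k$, then $z^{k}F(k,l)\geq k!\,l!\,N!\,I^{-N}e^{-o(N)}$.
\end{claim}
\begin{proof}
This time the grid grows with $N$. Put
\[
\lambda=\frac NI\bigl(1-(\log N)^{-3/2}\bigr),\qquad\varepsilon=(\log N)^{-2},\qquad m=\lfloor N^{1/4}\rfloor,\qquad d=\frac{1-2\varepsilon}{m}.
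\]
Implied constants now depend only on $z$, and $\widetilde O(\cdot)$ also hides fixed powers of $\log N$. Cut $[\varepsilon,1-\varepsilon]^{2}$ into $m^{2}$ cells of side $d$, with centres $(x_{i},y_{j})$. Cell $(i,j)$ will contain
\[
R_{ij}=\lfloor\lambda d^{2}\rho_{R}(x_{i},y_{j})\rfloor\text{ red and }B_{ij}=\lfloor\lambda d^{2}\rho_{B}(x_{i},y_{j})\rfloor\text{ blue \textit{inner} points}.
\]
Let $k_{0}=\sum R_{ij}$ and $l_{0}=\sum B_{ij}$. On either side of the border within this square, the functions that we sum below, and their first derivatives, are $\widetilde O(1)$. The same is true of $1/h$. The border meets $O(m)$ cells, and it meets each horizontal or vertical line at most once. These facts bound the errors in the Riemann sums.

\textit{The traces.} To column $i$ we add $\lceil\lambda d\,h(x_{i},\varepsilon)\rceil$ blue \textit{padding} points below the square, and some red padding points above it, whose number will be fixed in a moment. Regard each point of the column as a letter of its own. Order the letters by row, with red before blue within a row. Two distinct points then conflict exactly when one is blue and the other is a red point in a strictly higher row. Let $A_{i}$ be the number of traces that use every letter once.

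In Claim \ref{paths}, keep only the paths that do the following:
\begin{itemize}
\item rise at every blue padding point;
\item in cell $(i,j)$, fall at exactly $\lfloor y_{j}R_{ij}\rfloor$ of the red points and rise at exactly $\lfloor(1-y_{j})B_{ij}\rfloor$ of the blue points;
\item fall at every red padding point.
\end{itemize}
By the last identity in (\ref{hprime}), such a path has height
\[
\lambda d\,h(x_{i},y_{j})+\widetilde O(N^{1/2})=\lambda d\,h(x_{i},y_{j})\bigl(1+\widetilde O(N^{-1/4})\bigr)>0
\]
throughout cell $(i,j)$. All these paths leave the top cell at the same height, namely $\lambda d\,h(x_{i},1-\varepsilon)+\widetilde O(N^{1/2})$, and we take this as the number of red padding points. The steps in cell $(i,j)$ can be chosen in $\exp((R_{ij}+B_{ij})H(y_{j})+\widetilde O(1))$ ways. Consequently
\begin{equation}\label{columns}
\sum_{i}\log A_{i}\geq\lambda\iint\rho\,\bigl(\log(\lambda d)+\log h+H(y)\bigr)-o(N).
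\end{equation}
Here the Riemann sum has error $\widetilde O(N^{3/4})$. We may integrate over the whole unit square because, by (\ref{marginal}), the integral of $\rho$ outside $[\varepsilon,1-\varepsilon]^{2}$ is $O(\varepsilon\log(1/\varepsilon))=o(1/\log N)$.

Treat the rows likewise, with blue padding on the left and red padding on the right. Their trace numbers $A_{j}'$ satisfy (\ref{columns}) with $x$ and $y$ exchanged. Stirling's formula and the same estimates give
\begin{equation}\label{factorials}
\sum_{i,j}\log(R_{ij}!\,B_{ij}!)=\lambda\iint\bigl(\rho\log(\lambda d^{2}/e)+\rho_{R}\log\rho_{R}+\rho_{B}\log\rho_{B}\bigr)+o(N).
\end{equation}

\textit{The pictures.} Distribute $k_{0}$ red and $l_{0}$ blue labels among the cells in the prescribed numbers, and give the padding points fixed labels. Choose a trace for each column and each row. Place the points in their cells so that each column, read from left to right, and each row, read from bottom to top, spells a word of its trace.

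Next we add \textit{markers} with fixed labels. For each vertical grid line, put a blue marker below the unit square and a red marker above it, both closer to the line than any inner or padding point. For each horizontal grid line, put a blue marker to the left and a red marker to the right in the same way.

By (\ref{marginal}), the number of padding points and markers is $O(N\varepsilon\log(1/\varepsilon))$, which is $o(N/\log^{3/2}N)$. On the other hand, $k-k_{0}$ and $l-l_{0}$ are positive and of order $N/\log^{3/2}N$. So we can bring the totals up to exactly $k$ and $l$ by adding red points above and to the right of everything, and blue points below and to the left of everything. At least one point of each colour is added in this way.

In the separated case the picture is separated. Indeed, no cell contains both colours, no cell with red points lies weakly below and to the left of a cell with blue points, and each red point that is not inner lies above all the blue points or to the right of all of them. The dual statement holds for the blue points that are not inner.

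Different choices give different labelled bigraphs. Adjacency to the markers reveals the cell of each inner point. For a conflicting pair in a column, the red point is known to be higher, so adjacency reveals their horizontal order. Hence the bigraph determines the column traces, and similarly the row traces. We conclude that
\begin{equation}\label{product}
F(k,l)\geq\frac{k_{0}!\,l_{0}!}{\prod R_{ij}!\,B_{ij}!}\prod_{i}A_{i}\prod_{j}A_{j}'.
\end{equation}

\textit{The count.} We have $k_{0}!\,l_{0}!=k!\,l!\,e^{-o(N)}$. By (\ref{columns}), (\ref{factorials}) and Claim \ref{parts}, the logarithm of the remaining factor in (\ref{product}) is at least
\[
\lambda I\log\frac{\lambda}{e}+\lambda\iint\left(\rho_{R}\log\frac{xy\,\rho^{2}}{\rho_{R}}+\rho_{B}\log\frac{(1-x)(1-y)\rho^{2}}{\rho_{B}}\right)-o(N),
\]
where a term is zero when its density is zero. By (\ref{densities}) the integrand is $-\rho_{R}\log z$. The expression therefore equals $N\log(N/(eI))-k\log z-o(N)$, as required.
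\end{proof}

We can now prove (\ref{refined}). By (\ref{Ione}), $z^{\alpha}I(z)$ tends to $0$ as $z\to0$ and as $z\to\infty$. The same holds in the separated case, where $I$ is at most twice as large. So $z^{\alpha}I(z)$ attains its maximum, and at a maximum $\alpha(z)=\alpha$. For this $z$, Claims \ref{upper} and \ref{lower}, together with $F(k,l)\leq k!\,l!\,f(k,l)$, give (\ref{refined}).

For the bipartite cases of Theorem \ref{main}, take $z=1$. Then $\alpha(1)=1/2$ by symmetry, and $I$ is $\pi^{2}/4$ or $\pi^{2}/3$. Summing Claim \ref{upper} over $k$ gives the unlabelled upper bound. Each bigraph built in Claim \ref{lower} has a blue vertex, with a fixed label, that is adjacent to every red vertex. Its colouring can therefore be read off from the uncoloured graph. Letting the set of red labels vary multiplies the count by $\binom{N-1}{k}$ and gives the labelled lower bound. The other two bounds follow because a graph has at most $N!$ labellings.

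\section{Refinements of the main proof}
\subsection{Symmetric pictures}
We now complete the proof of Theorem \ref{main}. Throughout this subsection, $z=1$ and $N=2n$.

\begin{claim}\label{symmetric}
There are $n!\,(2/I+o(1))^{n}$ unlabelled and $n!^{2}(2/I+o(1))^{n}$ labelled folded graphs on $n$ vertices.
\end{claim}
\begin{proof}
For the upper bound, take the rows of a symmetric picture to be the mirror images of its columns. Reflection reverses the words, reverses the alphabet and exchanges the colours, so it preserves conflicts. Thus $\prod T_{i}=\prod T_{j}'$, and also $\prod R_{ij}!=\prod B_{ij}!$.

Record the column traces. For each cell, record also how $\sigma$ matches its red points with the blue points of the mirror cell, both listed from left to right. The vertical order of any set of points is the reverse of the horizontal order of their mirror images. So these data determine all the data of Claim \ref{encode}, together with $\sigma$, and hence the folded graph. A table therefore accounts for at most
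\[
\prod_{i,j}R_{ij}!\prod_{i}T_{i}=\sqrt{U(\tau)}
\]
unlabelled graphs. By (\ref{notspread}) and (\ref{spread}), the total is at most $\sqrt{(2n)!}\,I^{-n}e^{o(n)}=n!\,(2/I)^{n}e^{o(n)}$.

For the lower bound, note that $\rho_{B}=\rho_{R}\circ\sigma$, so the table in Claim \ref{lower} is symmetric. Distribute $k_{0}$ labels among the red inner points, and give each a blue partner in the mirror cell. Add the column padding and its mirror image. Choose a trace for each column, and horizontal coordinates that realize these traces. Symmetry then fixes the vertical coordinates, and it puts every point in its proper row. Add the markers and the remaining points in mirror pairs.

The folded graph determines every adjacency of the bigraph, except that between a point and its own mirror image. If those two points share a column, they also share a row, so they do not conflict. Hence the folded graph still determines the cells and the column traces. There are therefore at least $k_{0}!\prod A_{i}/\prod R_{ij}!$ labelled folded graphs. By symmetry, our estimate for the logarithm of this number is half of our estimate for (\ref{product}), so the number is at least $n!\sqrt{(2n)!}\,I^{-n}e^{-o(n)}$.
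\end{proof}

In the general case $2/I=8/\pi^{2}$, and Theorem \ref{main} follows from Claim \ref{pictures}. The separated case provides a check. A symmetric picture is separated exactly when $a_{v}<b_{v}$ for every $v$, so its folded graph is the interval graph of the intervals $[a_{v},b_{v}]$. Here $2/I=6/\pi^{2}$, in agreement with \cite{BJ}. In particular, the proportion of threshold tolerance graphs that are complements of interval graphs is $(3/4+o(1))^{n}$.

\subsection{The limit shape}
Say that a picture of $N$ points in the unit square is \textit{$\gamma$-typical} if, for every $1$-Lipschitz function $g$ with $|g|\leq1$,
\[
\left|\frac1N\sum_{p\ \mathrm{red}}g(p)-\frac1I\iint g\rho_{R}\right|\leq\gamma\qquad\text{and}\qquad\left|\frac1N\sum_{q\ \mathrm{blue}}g(q)-\frac1I\iint g\rho_{B}\right|\leq\gamma.
\]

\begin{claim}\label{shape}
Fix $z,\gamma>0$ and let $k=\lfloor\alpha(z)N\rfloor$. In either family, all but an exponentially small proportion of the bigraphs with $k$ red and $N-k$ blue vertices have a $\gamma$-typical picture. For $z=1$, all but an exponentially small proportion of the folded graphs have a symmetric $\gamma$-typical picture. Both statements hold for labelled and for unlabelled graphs.
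\end{claim}
\begin{proof}
By (\ref{notspread}) and the lower bounds, we may restrict to spread tables. Let $K$ be the frame of Claim \ref{upper}. Let $K'$ be the frame built in the same way with rows and columns exchanged, and mark its corners and other quantities with primes. Define a third frame $K''$ by averaging the corresponding numbers of $K$ and $K'$ in the coordinate $\log\frac{x}{1-x}$.

Consider a rectangle of any of these frames, with upper right corner $(x,y)$ and with side lengths $s,t$ in the new coordinate. Its area is $x(1-x)y(1-y)st\,e^{O(\diam)}$. So $\Phi$ minus the logarithm of the area equals
\[
H(p)+p\log z-\log(st)+\psi(x)+\psi(y)+O(\diam),
\]
where $\psi(x)=-p\log(1-x)-(1-p)\log x$. We have $s''=(s+s')/2\geq\sqrt{ss'}$, and similarly for $t$. Also $x''=\sqrt{xx'}/\beta$ and $1-x''=\sqrt{(1-x)(1-x')}/\beta$, where
\[
\beta=\sqrt{xx'}+\sqrt{(1-x)(1-x')}\leq\sqrt{1-(x-x')^{2}}.
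\]
Hence $\psi(x'')\leq\frac12(\psi(x)+\psi(x'))-\frac12(x-x')^{2}$. Now apply (\ref{framebound}) to $K''$, using $\diam K_{ij}''=O(\diam K_{ij}+\diam K_{ij}')$. The negative parts of the $\Gamma_{ij}$ and $\Gamma_{ij}'$ contribute $O(\delta)$, as before, and we obtain
\[
\frac1N\log\frac{z^{k}U(\tau)}{N!}\leq-\log I_{\varepsilon}-\frac{E(\tau)}{2}+O(\delta)+o(1),\qquad E(\tau)=\sum_{i,j}\frac{n_{ij}}{N}\bigl(|\Gamma_{ij}|+\|c_{ij}-c_{ij}'\|^{2}\bigr).
\]
Given $\kappa>0$, choose $\varepsilon$ and then $\delta$ so small that $\log(I/I_{\varepsilon})+O(\delta)<\kappa/4$. By Claims \ref{encode}, \ref{lower} and \ref{symmetric}, the tables with $E(\tau)>\kappa$ account for an exponentially small proportion of the graphs.

Take a picture with $E(\tau)\leq\kappa$. By increasing changes of the two coordinates, move its columns onto the vertical strips of $K$ and its rows onto the horizontal strips of $K'$. This preserves the graph, and for $z=1$ it can be done so as to preserve symmetry. Each point of cell $(i,j)$ is now within $\|c_{ij}-c_{ij}'\|+O(\delta)$ of $c_{ij}$. The mean of these distances is at most $\sqrt\kappa+O(\delta)$. The rectangles $K_{ij}$ tile $[\varepsilon,1-\varepsilon]^{2}$, have measures $(1+o(1))n_{ij}/N$, and have mean diameter $O(\delta)$. So the points, regardless of colour, are distributed approximately as $\mu$.

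It remains to compare $p_{ij}$ with $p^{*}=\rho_{R}/\rho$ on $K_{ij}$. In the general case $\Gamma_{ij}$ is the relative entropy of $p_{ij}$ with respect to $p^{*}(c_{ij})$, and Pinsker's inequality gives $\Gamma_{ij}\geq2(p_{ij}-p^{*}(c_{ij}))^{2}$. In the separated case, put $D=|\log(zxy/((1-x)(1-y)))|$. Cells containing both colours hold $O(\delta N)$ points. A cell of one colour with $p_{ij}\neq p^{*}(c_{ij})$ has $\Gamma_{ij}=D(c_{ij})$. So apart from cells holding $(\sqrt\kappa+O(\delta))N$ points, we have $p^{*}=p_{ij}$ on $K_{ij}$ unless $K_{ij}$ lies in the region $D\leq\sqrt\kappa+O(\delta)$. The integral of $\rho$ over that region is small when $\kappa$ and $\delta$ are. Taking $\kappa$, then $\varepsilon$, then $\delta$ small enough makes the picture $\gamma$-typical.
\end{proof}

For example, draw independent pairs $(a,b)$ from the unit square with density
\[
\frac{8}{\pi^{2}}\cdot\frac{b(1-a)}{(a+b-2ab)^{2}},
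\]
and join $(a,b)$ to $(a',b')$ unless $a<b'$ and $a'<b$. This rule is continuous almost everywhere. So by Claim \ref{shape}, the subgraph densities of a uniformly random threshold tolerance graph converge in probability to those of this model.

\section{Further Research Directions}
Our estimates leave an undetermined factor $e^{o(n)}$, whereas Zagier's formula for interval orders is a true asymptotic equality. It would be interesting to have such a formula for any of our three families. A first step would be to count the pictures of a typical graph that cannot be reached from one another by exchanges of neighbouring coordinates preserving the graph.

A second question concerns families with more than two coordinates per vertex, such as trapezoid graphs and intersection graphs of rectangles. An encoding by traces is still available for them, but our solution of the optimization problem is not. For trapezoids, the two corners of each vertex must also be matched with one another, and the rearrangement in Claim \ref{upper} does not preserve the order that constrains this matching. For rectangles, the conflicts in a column no longer come from a linear order on the letters, so the recurrence (\ref{theta}) is lost. We have not determined the growth constant of either family.

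\section{Appendix}
Here we evaluate the two integrals used above.
\begin{claim}
The integral $\iint\rho$ is given by (\ref{Ione}) in the general case and by (\ref{Itwo}) in the separated case.
\end{claim}
\begin{proof}
In the general case, integrating over $y$ and substituting $u=zx/(1-x)$ gives
\[
I(z)=\int_{0}^{\infty}\frac{\log u}{(u-1)(u+z)}\,du.
\]
Hence
\[
\frac{d}{dz}\bigl((1+z)I(z)\bigr)=\int_{0}^{\infty}\frac{\log u}{(u+z)^{2}}\,du=\frac{\log z}{z}.
\]
Also $I(1)=2\int_{0}^{1}\frac{-\log u}{1-u^{2}}\,du=2\sum_{r\geq0}(2r+1)^{-2}=\pi^{2}/4$. Together these give (\ref{Ione}).

In the separated case, the region above the border is $y>(1-x)/(1-x+zx)$. It contributes
\[
\frac1z\int_{0}^{1}\frac{\log(1-(1-z)x)-\log(1-x)}{x}\,dx=\frac1z\left(\frac{\pi^{2}}{6}-\Li_{2}(1-z)\right),
\]
where $\Li_{2}(t)=-\int_{0}^{1}\log(1-tx)\,dx/x$. After the substitution $(x,y)\mapsto(1-x,1-y)$, the same calculation shows that the region below the border contributes $\pi^{2}/6-\Li_{2}(1-1/z)$.
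\end{proof}

\end{document}
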